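# Lyapunov exponents at anomalies: sharp asymptotics in every dimension, without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider i.i.d. $d\times d$ matrices $\exp(\lambda P+\lambda^2Q+O(\lambda^3))$ with $\mathbb EP=0$. We prove that every Lyapunov exponent equals $\lambda^2\Gamma_k+O(\lambda^2/\log(1/\lambda))$, where $\Gamma_k$ is the corresponding exponent of the limiting linear diffusion. No ellipticity, transitivity or irreducibility is assumed, and the error is optimal already in $\mathrm{SL}(2,\mathbb R)$. We also prove a Berry–Esseen bound for Lyapunov exponents and find the optimal modulus of continuity of the Lyapunov spectrum of linear diffusions. Both hold uniformly over all bounded coefficients.

## 1. Introduction

### 1.1 Setting

The Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_d$ of a random invertible matrix $T$, or of its law, are defined by
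$$\gamma_1+\dots+\gamma_k=\lim_{n\to\infty}\tfrac1n\,\mathbb E\log\|\wedge^k(T_n\cdots T_1)\|,$$
where the $T_i$ are independent copies of $T$. Following Schulz-Baldes [SB], an *anomaly of second degree* is a family
$$T_\lambda=\pm e^{X_\lambda},\qquad X_\lambda=\lambda P+\lambda^2Q+O(\lambda^3),\qquad \mathbb EP=0,\qquad\lambda\downarrow0. \tag{1}$$
Here the matrices are real and $d\times d$, the random matrices $P,Q$ are bounded, and the constant in the remainder is deterministic. The sign plays no role and is dropped. We write $\gamma_k(\lambda)=\gamma_k(T_\lambda)$.

A *system* is a tuple $\mathbf A=(A_0,\dots,A_m)$ of complex $d\times d$ matrices, and $|\mathbf A|=\max_j\|A_j\|$. It defines the Stratonovich equation
$$dG_t=A_0G_t\,dt+\sum_{j=1}^mA_jG_t\circ dW_t^j,\qquad G_0=1,$$
driven by independent real Brownian motions. Put $\Gamma_k(\mathbf A)=\gamma_k(G_1)$ and $S_k=\Gamma_1+\dots+\Gamma_k$. Let $\mathfrak g$ be the real Lie algebra generated by $A_0,\dots,A_m$.

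The law of $G$ depends only on $A_0$ and $\sum_{j\ge1}A_j\otimes A_j$, with tensor products taken over $\mathbb R$. The *limit system* of (1) is given by
$$A_0=\mathbb EQ,\qquad \sum_{j\ge1}A_j\otimes A_j=\mathbb E(P\otimes P).$$

### 1.2 Previous results

The main result of [SB], Proposition 3 there, concerns $\mathrm{SL}(2,\mathbb R)$. It gives $\gamma_1(\lambda)=c\lambda^2+O(\lambda^3)$ with an explicit $c$, provided the values of $P$ have no common real eigenvector. This condition is the ellipticity of a Fokker–Planck operator.

Sadel and Schulz-Baldes treated the degenerate operator arising at a band edge [SS1]. Their theorem in [SS2] is the most general result I know in higher dimension. It expands Birkhoff sums to all orders for analytic families, assuming that the Lie algebra generated by the support of $P$ acts transitively on the relevant compact manifold. See also [DS] for fluctuations, [CLTT, CGG] for explicit $2\times2$ continuum limits, and [Ta] for discretizations of non-degenerate linear equations.

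Without such hypotheses the problem is tied to the continuity of Lyapunov exponents. For compactly supported laws the following is known.

- Avila, Eskin and Viana [AEV] proved continuity in every dimension.
- Tall and Viana [TV] proved pointwise moduli for $d=2$: Hölder at a gap, and log-Hölder in general.
- Barrientos [Ba] proved pointwise Hölder continuity at a gap in every dimension.
- Liu and Viana [LV] proved a pointwise modulus $|\log\delta|^{-c}$ at semisimple laws with one-point spectrum.

The constants in these pointwise estimates depend on the reference law.

### 1.3 New results

Call (1) *analytic* if $X_\lambda=\sum_{n\ge1}\lambda^nX^{(n)}$ with $\|X^{(n)}\|\le K^n$ almost surely, for a constant $K$.

**Theorem 1.** *Let $T_\lambda$ be any family (1), with limit system $\mathbf A$.*

**(a)** *For every $k$,*
$$\gamma_k(\lambda)=\lambda^2\,\Gamma_k(\mathbf A)+O\!\left(\frac{\lambda^2}{\log(1/\lambda)}\right).$$

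**(b)** *If $\Gamma_k>\Gamma_{k+1}$, then $\gamma_1(\lambda)+\dots+\gamma_k(\lambda)=\lambda^2S_k+O(\lambda^{2+\alpha})$ for some $\alpha>0$.*

**(c)** *The error in (a) is $O(\lambda^3)$ if $X_\lambda$ takes values in $\mathfrak g$. The same holds if $X_\lambda\in\mathfrak{sl}(2,\mathbb R)$ and $A_0,\dots,A_m$ have no common real eigenvector.*

**(d)** *If the family is analytic, then $\gamma_k(\lambda)=\lambda^2\Gamma_k(\mathbf A^\lambda)+O(\lambda^3)$, where $\mathbf A^\lambda$ has drift $\lambda^{-2}\mathbb EX_\lambda$ and covariance $\lambda^{-2}\operatorname{Cov}X_\lambda$.*

*The error in (a) is attained by an analytic family in $\mathrm{SL}(2,\mathbb R)$. No single $\alpha>0$ works in (b) for all such families.*

Part (c) contains the asymptotics of [SB, Proposition 3].

In the next two theorems and in Sections 2–4, all systems satisfy $|\mathbf A|\le R$, and **the constants $C,c>0$ depend only on $d,m,R$**.

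**Theorem 2 (uniform Berry–Esseen bound).** *Let $\xi\in\mathbb R^m$ be centered with identity covariance, let $0<\lambda\le1$, and put $T=\exp(\lambda\sum_{j\ge1}\xi_jA_j+\lambda^2A_0)$. Then for every $k$,*
$$|\gamma_k(T)-\lambda^2\Gamma_k(\mathbf A)|\le C\lambda^3\,(1+\mathbb E|\xi|^3).$$

**Theorem 3 (uniform estimates for diffusions).** *Let $|\mathbf A-\mathbf A'|\le\delta\le\frac12$.*

**(i)** *For $t\ge1$ and $-1\le p\le1$, we have $\mathbb E\|\wedge^kG_t\|^p\le C\exp(pS_kt+Cp^2t)$.*

**(ii)** *For every $k$, $\;|\Gamma_k(\mathbf A)-\Gamma_k(\mathbf A')|\le C/\log(1/\delta)$. This modulus is optimal.*

**(iii)** *If both systems satisfy $\Gamma_k-\Gamma_{k+1}\ge\kappa$, with $0<\kappa\le1$, then $|S_k(\mathbf A)-S_k(\mathbf A')|\le C\kappa^{-2}\delta^{c\kappa^2}$.*

The main new tool is Proposition 4, a derivative bound for $v\mapsto\mathbb E\log\|G_tv\|$ that is uniform in time and in the system.

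Apart from standard analysis and probability, two outside results are used. One is Hörmander's subelliptic estimate. The other is the theorem of the preprint [Ba], stated in Section 5.3. It enters only in the lower bounds of Theorem 1(a),(b) for non-analytic families.

### 1.4 Conventions

We have $\wedge^ke^X=e^{\pi_k(X)}$ for a Lie algebra homomorphism $\pi_k$, and $\wedge^kG_t$ is the diffusion of the system $\pi_k(\mathbf A)$. Its top exponent is $S_k$, and its top gap is $\Gamma_k-\Gamma_{k+1}$. So estimates for the top exponent, proved in all dimensions, give estimates for all the $S_k$ and hence for their differences. We use this reduction without further comment.

If $v$ is uniform on the unit sphere of $\mathbb C^d$ and $M\ne0$, then
$$\mathbb E_v\log\|Mv\|=\log\|M\|+O(1),\qquad \mathbb E_v\|Mv\|^{-p}\le C\|M\|^{-p}\quad(0\le p\le\tfrac12). \tag{2}$$
Indeed, $\|Mv\|\ge\|M\|\,|\langle e,v\rangle|$ for some unit vector $e$.

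## 2. A uniform derivative estimate

For functions on $\mathbb C^d\setminus\{0\}$ put
$$D_Xf(v)=\frac d{d\tau}f(e^{\tau X}v)\Big|_{\tau=0},\qquad \mathcal L=D_{A_0}+\frac12\sum_{j\ge1}D_{A_j}^2 .$$
Let $\ell(v)=\log\|v\|$ and $u_t(v)=\mathbb E\,\ell(G_tv)$. The function $u_t$ is smooth because $G_t^{\pm1}$ have all moments.

For $k\ge1$, the function $D_{X_1}\cdots D_{X_k}\ell$ is smooth, homogeneous of degree zero, and multilinear in the $X_i$. It is therefore bounded by $C_k\prod\|X_i\|$. Kolmogorov's equations give
$$\partial_t^ju_t(v)=\mathcal L^ju_t(v)=\mathbb E(\mathcal L^j\ell)(G_tv),\qquad\text{so}\qquad|\mathcal L^ju_t|\le C_j\quad(j\ge1). \tag{3}$$

### An adapted norm on $\mathfrak g$

For a word $w=(j_1,\dots,j_k)$ in $\{0,\dots,m\}$, let $A_w=[A_{j_1},[A_{j_2},\dots,A_{j_k}]]$.

Regard the $A_w$ as vectors of polynomials in the real coordinates of $\mathbf A$. By Hilbert's basis theorem, the module they generate over the polynomial ring is generated by the words of length at most some $r=r(d,m)$. By the Jacobi identity, every $[A_w,A_{w'}]$ lies in this module. Hence it is a combination of the $A_{w''}$, $|w''|\le r$, with coefficients that are fixed polynomials in $\mathbf A$.

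For $X\in\mathfrak g$ define
$$|X|_{\mathfrak g}^2=\min\Big\{\sum c_w^2:\ X=\sum_{|w|\le r}c_wA_w,\ c_w\in\mathbb R\Big\}.$$
This is a Euclidean norm. It satisfies
$$|A_j|_{\mathfrak g}\le1,\qquad\|X\|\le C|X|_{\mathfrak g},\qquad|[X,Y]|_{\mathfrak g}\le C|X|_{\mathfrak g}|Y|_{\mathfrak g}. \tag{4}$$
The last bound holds because finitely many polynomials are bounded on $\{|\mathbf A|\le R\}$. The adjoint of the quotient map $(c_w)\mapsto\sum c_wA_w$ is an isometry, so also
$$\sum_{|w|\le r}\langle A_w,Y\rangle_{\mathfrak g}^2=|Y|_{\mathfrak g}^2. \tag{5}$$

**Proposition 4.** *For all $t\ge0$, $v\ne0$, $1\le k\le3$ and $X_1,\dots,X_k\in\mathfrak g$,*
$$|D_{X_1}\cdots D_{X_k}u_t(v)|\le C\,|X_1|_{\mathfrak g}\cdots|X_k|_{\mathfrak g}.$$

We lift $u_t$ to a chart in which $\mathcal L$ is uniformly hypoelliptic, in the spirit of the scaling method of [NSW]. In that chart $u_t$ has bounded variance, although its oscillation on the sphere may be arbitrarily large. Two lemmas are needed.

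**Lemma 5.** *Let $B$ be invertible, $v\ne0$, $\|E\|\le K$, and $f(z)=Be^{zE}v$. Then*
$$\int_{-1}^1\int_{-1}^1\big(\log\|f(x)\|-\log\|f(y)\|\big)^2dx\,dy\le C(d,K).$$

*Proof.* By Cayley–Hamilton, $f$ solves a monic linear differential equation of order $d$ with bounded constant coefficients. Rescale $f$ so that $\max_{j<d}\|f^{(j)}(0)\|=1$. Then $\|f(z)\|\le Ce^{C|z|}$ on $\mathbb C$.

For a suitable linear functional $\phi$ of norm one, the function $h=\phi\circ f$ satisfies
$$|h(z)|\le Ce^{C|z|},\qquad\max_{j<d}|h^{(j)}(0)|=1.$$
By Montel's theorem, the entire functions with these properties form a compact family not containing $0$.

Suppose $h_n\to h$ in this family. Choose a disc about $0$ of radius between $2$ and $3$ whose boundary contains no zero of $h$. By Hurwitz's theorem, for large $n$, $h_n$ is a monic polynomial of fixed degree with roots in the disc, times a function whose modulus is bounded above and below there uniformly in $n$. So $\int_{-1}^1\log^2|h_n|$ stays bounded.

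By compactness this integral is bounded on the whole family. Since $\log|h|\le\log\|f\|\le C$ on $[-1,1]$, the lemma follows. ∎

**Lemma 6.** *Let $I\subset\mathbb R^n$ be a bounded open cube centered at $0$. Let $\mathcal F$ be a family of tuples $V=(V_0,\dots,V_m)$ of smooth real vector fields on $I$, bounded in every $C^q(I)$. Assume that their iterated brackets satisfy*
$$\sum_{|w|\le r}\langle V_w(x),\zeta\rangle^2\ge c_0|\zeta|^2\qquad(x\in I,\ \zeta\in\mathbb R^n)$$
*with a common $c_0>0$. Put $L_V=V_0+\frac12\sum_{j\ge1} V_j^2$. Then there is $M$ such that, for all $V\in\mathcal F$ and $F\in C^\infty(I)$,*
$$\max_{|\beta|\le3}|\partial^\beta F(0)|\le M\sum_{j=0}^M\|L_V^jF\|_{L^2(I)}. \tag{6}$$

*Proof.* For a single operator $L$ of this form satisfying the bracket condition, Hörmander's estimate [Hö, Ko] reads
$$\|\chi F\|_{H^{s+\varepsilon}}\le C_{s,\chi,\chi'}\big(\|\chi'LF\|_{H^s}+\|\chi'F\|_{L^2}\big)\qquad(s\ge0).$$
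Here $\chi,\chi'$ are cutoffs with $\chi'=1$ near $\operatorname{supp}\chi$, and $\varepsilon>0$ can be fixed on each compact set. Apply this successively to $L^{M-1}F,\dots,LF,F$, and use Sobolev embedding. This gives (6) for one operator, with the point $0$ replaced by any compact set.

Uniformity over $\mathcal F$ is well known, but we include a proof. If it fails, then by Arzelà–Ascoli and passage to a subsequence there are $V^i\in\mathcal F$, a limit $V^\infty$, and functions $F_i$ with
$$\|V^i-V^\infty\|_{C^i}\le2^{-i^2},\qquad\max_{|\beta|\le3}|\partial^\beta F_i(0)|=1,\qquad\sum_{j\le i}\|L_{V^i}^jF_i\|_{L^2}\le2^{-i^2}.$$
Take $\psi\in C_c^\infty(1,2)$ equal to $1$ on $[\frac54,\frac74]$, and put
$$V(y)=V^\infty+\sum_i\psi(2^iy)(V^i-V^\infty).$$
This is smooth in $(x,y)$. The single operator $L_{V(y)}+\partial_y^2$ satisfies the bracket condition on $I\times(-y_0,y_0)$ for small $y_0$.

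Apply its estimate to $F_i(x)\psi_1(2^iy)$, where $\psi_1\in C_c^\infty(\frac54,\frac74)$ and $\psi_1(\frac32)=1$. On the support of this function $V(y)=V^i$. We obtain $1\le C'4^{Mi}2^{-i^2}$ for all large $i$, with $C',M$ independent of $i$. This is a contradiction. ∎

*Proof of Proposition 4.* Assume $\mathfrak g\ne0$. Let $E_1,\dots,E_n$ be an orthonormal basis of $\mathfrak g$, so $n\le2d^2$, and put
$$g(x)=e^{x_1E_1}\cdots e^{x_nE_n}.$$
Then $\partial_ig=(J(x)e_i)\,g$, where $J(x):\mathbb R^n\to\mathfrak g$ is given by
$$J(x)e_i=e^{x_1\operatorname{ad}E_1}\cdots e^{x_{i-1}\operatorname{ad}E_{i-1}}E_i .$$
Identify $\mathfrak g$ with $\mathbb R^n$ through the basis, so that $J(0)=1$. By (4), each derivative of $J$ is uniformly bounded on $[-1,1]^n$. Hence $\|J-1\|\le\frac12$ on a cube $I=(-c,c)^n$ with $c\le1$.

For $X\in\mathfrak g$ let $V_X=J^{-1}X$. This is the unique vector field on $I$ with $V_Xg=Xg$. It follows that
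$$[V_X,V_Y]=-V_{[X,Y]},\qquad V_X\big(f(g(x)v)\big)=(D_Xf)(g(x)v).$$
By (4) and (5), the tuples $(V_{A_0},\dots,V_{A_m})$ coming from all systems with $\dim\mathfrak g=n$ form a family to which Lemma 6 applies.

Put $F(x)=u_t(g(x)v)=\mathbb E\log\|G_tg(x)v\|$. As a function of any one coordinate, $G_tg(x)v$ has the form treated in Lemma 5. Changing one coordinate at a time, and using Minkowski's inequality for the expectation, gives
$$\|F(x)-F(y)\|_{L^2(I\times I)}\le C.$$
Thus $\|F-\bar F\|_{L^2(I)}\le C$, where $\bar F$ is the mean of $F$ on $I$. By (3), $|L_V^jF|\le C_j$ for $j\ge1$.

Lemma 6, applied to $F-\bar F$, now bounds the derivatives of $F$ of orders $1,2,3$ at $0$. Finally, $D_{X_1}\cdots D_{X_k}u_t(v)=V_{X_1}\cdots V_{X_k}F(0)$. ∎

## 3. Comparison with the diffusion

**Lemma 7.** *Let $X$ be a random element of $\mathfrak g$ with finite third moment, and let $0<h\le1$. Then $|\gamma_1(e^X)-h\Gamma_1|\le C\mathcal E$, where*
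$$\mathcal E=|\mathbb EX-hA_0|_{\mathfrak g}+\Big|\mathbb E(X\otimes X)-h\sum_{j\ge1}A_j\otimes A_j\Big|_{\mathfrak g\otimes\mathfrak g}+\mathbb E|X|_{\mathfrak g}^3+h^2 .$$

*Proof.* We use Lindeberg's replacement method. Taylor's formula along $\tau\mapsto e^{\tau X}v$ and Proposition 4 give
$$u_t(e^Xv)=u_t(v)+D_Xu_t(v)+\tfrac12D_X^2u_t(v)+O(|X|_{\mathfrak g}^3).$$
By (3), $u_{t+h}=u_t+h\mathcal Lu_t+O(h^2)$. Using Proposition 4 again,
$$|\mathbb E\,u_t(e^Xv)-u_{t+h}(v)|\le C\mathcal E\qquad\text{for all }t,v.$$
Let $T_i$ be independent copies of $e^X$. Consecutive terms of the sequence $\mathbb E\,u_{(n-j)h}(T_j\cdots T_1v)$, $0\le j\le n$, differ by at most $C\mathcal E$. Hence
$$\big|\mathbb E\log\|T_n\cdots T_1v\|-\mathbb E\log\|G_{nh}v\|\big|\le Cn\mathcal E .$$
Average over $v$ using (2), divide by $n$, and let $n\to\infty$. ∎

*Proof of Theorem 2.* Take $X=\lambda\sum\xi_jA_j+\lambda^2A_0$ and $h=\lambda^2$. The first term of $\mathcal E$ vanishes, the second is at most $\lambda^4$, and $|X|_{\mathfrak g}\le\lambda|\xi|+\lambda^2$. ∎

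## 4. Proof of Theorem 3

By Section 1.4 we may take $k=1$. By (3), $|\Gamma_1|\le C$. Subtracting $\Gamma_1(\mathbf A)$ times the identity from both drifts, we may assume $\Gamma_1(\mathbf A)=0$. Then
$$b(t):=\mathbb E\log\|G_t\|$$
is nonnegative by subadditivity, and $b(t)=o(t)$. Optimality in (ii) is shown in Section 6.

### Step 1: concentration around the mean

The process $\tau\mapsto u_{t-\tau}(G_\tau v)$ is a continuous martingale. Its quadratic variation grows at the rate $\sum_{j\ge1}(D_{A_j}u_{t-\tau})^2$, which is at most $C$ by Proposition 4. Therefore
$$\mathbb E\|G_tv\|^p\le\exp\big(pu_t(v)+Cp^2t\big)\qquad(p\in\mathbb R).$$
Let $a(t)=\max_iu_t(e_i)$. Since $\max_i\|G_te_i\|\le\|G_t\|\le\sqrt d\max_i\|G_te_i\|$, we get
$$\mathbb E\|G_t\|^p\le Ce^{pa(t)+Cp^2t}\qquad(|p|\le1).$$
For $p>0$ this follows by summing over $i$, and for $p<0$ by using the maximizing $i$.

Taking $p=\pm t^{-1/2}$ and applying Jensen's inequality gives $|a(t)-b(t)|\le C\sqrt t$ for $t\ge1$. As $|p|\sqrt t\le1+p^2t$, we conclude that
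$$\mathbb E\|G_t\|^p\le C\exp\big(pb(t)+C_0p^2t\big)\qquad(|p|\le1,\ t\ge1), \tag{7}$$
with $C_0=C_0(d,m,R)$. To prove (i), it remains to show $b(t)\le C\sqrt t$.

### Step 2: the mean

The rescaling below is modelled on inequalities for the joint spectral radius and the matrix pressure [Bo, Mo].

Fix $t\ge1$ and put $p=t^{-1/2}$, $B=G_t$ and $K=e^{C_0+1}$. By (7) and $b(nt)=o(n)$, the series
$$N(v)=\sum_{n\ge0}K^{-n}\,\mathbb E\|G_{nt}v\|^p$$
converges. The function $N$ is continuous and subadditive, and it satisfies
$$N(v)\ge\|v\|^p,\qquad N(zv)=|z|^pN(v),\qquad\mathbb EN(Bv)\le KN(v).$$

Choose $f_1,\dots,f_d$ in the compact set $\{N\le1\}$ maximizing $|\det(f_1,\dots,f_d)|$. For $v=\sum x_if_i$, maximality and subadditivity give
$$\max_i|x_i|^p\le N(v)\le\sum_i|x_i|^p.$$
So there is a positive definite $H$ with $d^{-1}\|Hv\|^p\le N(v)\le d\,\|Hv\|^p$. Work in an orthonormal basis in which $H=\operatorname{diag}(h_1,\dots,h_d)$ with $h_1\ge\dots\ge h_d$.

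Put $\beta=e^{b(t)}\ge1$. From $\mathbb EN(Be_j)\le KN(e_j)$ and from (7), respectively,
$$\mathbb E\,|B_{ij}h_i/h_j|^p\le C,\qquad\mathbb E\,|B_{ij}/\beta|^p\le C. \tag{8}$$

Define $\tilde H=\operatorname{diag}(\tilde h_i)$ by $\tilde h_d=1$ and $\tilde h_i/\tilde h_{i+1}=\min(h_i/h_{i+1},\beta)$. Then
$$\tilde h_i/\tilde h_j\le\max(h_i/h_j,\ \beta^{-1})\qquad\text{for all }i,j.$$
This is clear for $i\le j$. For $i>j$, either no ratio between $j$ and $i$ was truncated, in which case $\tilde h_i/\tilde h_j=h_i/h_j$, or $\tilde h_j/\tilde h_i\ge\beta$.

By (8), $\mathbb E\|\tilde HB\tilde H^{-1}\|^p\le C$. Also $\|\tilde H\|\|\tilde H^{-1}\|\le\beta^{d-1}$. Independence of increments now yields $\mathbb E\|G_{nt}\|^p\le\beta^{p(d-1)}C^n$. By Jensen's inequality,
$$b(nt)\le(d-1)\,b(t)+Cn\sqrt t .$$
With $n=4d^2$ this gives
$$\frac{b(nt)}{\sqrt{nt}}\le\frac12\,\frac{b(t)}{\sqrt t}+C .$$
Since $b\le C$ on $[1,4d^2]$, iteration gives $b(t)\le C\sqrt t$ for all $t\ge1$. This proves (i).

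### Step 3: proof of (ii)

Drive both systems by the same Brownian motions. Let $B_i=G_iG_{i-1}^{-1}$, define $B_i'$ likewise, and put $\Delta_i=B_i'-B_i$. Gronwall's inequality gives $\mathbb E\|\Delta_i\|\le C\delta$.

For $n=2^l$ let
$$\Pi=\max_{0\le i\le j\le n}\|G_jG_i^{-1}\|\ge1 .$$
By (i) with $p=\pm t^{-1/2}$, we have $\mathbb E\big|\log\|G_t\|\big|^4\le Ct^2$ for $t\ge1$. Every integer interval in $[0,n]$ is a union of non-overlapping dyadic intervals, at most two of each length. Bounding the maximum at each length by the $\ell^4$ norm gives
$$\mathbb E\log\Pi\le2\sum_{q=0}^l\big(2^{l-q}\cdot C4^q\big)^{1/4}\le C\sqrt n .$$
Expanding $G_n'=(B_n+\Delta_n)\cdots(B_1+\Delta_1)$ gives
$$\|G_n'\|\le\Pi\prod_{i=1}^n(1+\Pi\|\Delta_i\|).$$

For a large enough $C$, each of the events
$$\log\Pi\le C\sqrt n,\qquad\sum_{i\le n}\|\Delta_i\|\le Cn\delta,\qquad\log\|G_n'\|\ge n\Gamma_1(\mathbf A')-C\sqrt n$$
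has probability at least $\frac34$. For the third, use (i) for $\mathbf A'$ with $p=-n^{-1/2}$. So the three events intersect, and therefore
$$\Gamma_1(\mathbf A')\le2Cn^{-1/2}+C\delta e^{C\sqrt n}.$$
For small $\delta$, take the largest $n=2^l$ with $e^{C\sqrt n}\le\delta^{-1/2}$. This gives $\Gamma_1(\mathbf A')-\Gamma_1(\mathbf A)\le C/\log(1/\delta)$. For the remaining $\delta$ the bound is trivial. Exchanging the two systems proves the estimate in (ii).

### Step 4: proof of (iii)

Let $v$ be uniform on the sphere and independent of $G$. Put
$$\theta_n=\mathbb E\log\|G_{n+1}v\|-\mathbb E\log\|G_nv\|=\mathbb E\,(u_1-\ell)(G_nv).$$
The function $u_1-\ell$ is $C$-Lipschitz for the projective distance $\varrho(x,y)=\|x\wedge y\|/(\|x\|\|y\|)\le1$.

Let $B$ be an independent copy of $G_1$. Then $G_nB$ has the law of $G_{n+1}$, and
$$\varrho(G_nv,G_nBv)\le\frac{\|\wedge^2G_n\|\,\|B\|}{\|G_nv\|\,\|G_nBv\|}.$$
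Let $0<p\le\frac14$. We use $\varrho\le\varrho^p$, Cauchy–Schwarz in $v$, (2), and $\|G_nB\|\ge\|G_n\|/\|B^{-1}\|$. This gives
$$|\theta_{n+1}-\theta_n|\le C\,\mathbb E\big[\|\wedge^2G_n\|^p\|G_n\|^{-2p}\big]\le Ce^{-p\kappa n+Cp^2n},$$
where the last step is Cauchy–Schwarz and (i).

Choose $p=c\kappa$. The Cesàro means of $\theta_n$ converge to $\Gamma_1$, so
$$|\theta_n-\Gamma_1|\le C\kappa^{-2}e^{-c\kappa^2n}.$$
The same holds for $\mathbf A'$. Moreover, for unit vectors $v$,
$$\big|\log\|G_nv\|-\log\|G_n'v\|\big|\le\|G_n-G_n'\|\,\big(\|G_n^{-1}\|+\|G_n'^{-1}\|\big).$$
Gronwall's inequality in $L^2$ then gives $|\theta_n-\theta_n'|\le C\delta e^{Cn}$. Taking $n=\lfloor c\log(1/\delta)\rfloor$ proves (iii). ∎

## 5. Proof of Theorem 1

Constants may now depend on the family. From (1),
$$\mathbb EX_\lambda=\lambda^2A_0+O(\lambda^3),\qquad\mathbb E(X_\lambda\otimes X_\lambda)=\lambda^2\sum_{j\ge1}A_j\otimes A_j+O(\lambda^3),\qquad X_\lambda=O(\lambda). \tag{9}$$
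Write $s_k(\lambda)=\lambda^{-2}(\gamma_1(\lambda)+\dots+\gamma_k(\lambda))$.

### 5.1 Parts (c) and (d)

If $X_\lambda\in\mathfrak g$, then (9) and Lemma 7 give the error $O(\lambda^3)$.

A subalgebra of $\mathfrak{sl}(2,\mathbb R)$ without a common real eigenvector is either the whole algebra or conjugate to $\mathfrak{so}(2)$. The first case has just been covered. In the second, $u_t=\ell$ after conjugation. The derivatives of $\ell$ are bounded in all directions, so the proof of Lemma 7 applies with the ordinary matrix norm. This proves (c).

Now let the family be analytic. The entries $y_i(\lambda)$ of $Y_\lambda=(X_\lambda-\mathbb EX_\lambda)/\lambda$ are analytic near $0$, with values in the Banach space of bounded centered real random variables.

We claim that there are analytic $f_1,\dots,f_{m'}$ with values in this space, with $f_1(0),\dots,f_{m'}(0)$ linearly independent, such that each $y_i(\lambda)$ lies in the span of the $f_j(\lambda)$.

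If all the $y_i$ vanish identically, there is nothing to prove. Otherwise write one of them as $\lambda^qf_1(\lambda)$ with $f_1(0)\ne0$. Choose a continuous linear functional $\phi$ with $\phi(f_1(0))=1$, and replace each $y_i$ by
$$y_i-\frac{\phi(y_i)}{\phi(f_1)}f_1.$$
The chosen function becomes zero. The others remain analytic and take values in $\ker\phi$. Induction inside $\ker\phi$ proves the claim.

Gram–Schmidt in $L^2$ turns the $f_j(\lambda)$ into centered orthonormal variables $\xi_j^\lambda$, which are analytic in $\lambda$ and uniformly bounded near $0$. Thus
$$X_\lambda=\lambda\sum_j\xi_j^\lambda A_j^\lambda+\lambda^2A_0^\lambda,\qquad A_j^\lambda=\mathbb E(\xi_j^\lambda Y_\lambda),\qquad A_0^\lambda=\lambda^{-2}\mathbb EX_\lambda .$$
The system $\mathbf A^\lambda$ is analytic at $0$, hence bounded, so Theorem 2 gives (d).

Moreover $\mathbf A^\lambda=\mathbf A^0+O(\lambda)$, and $\mathbf A^0$ has the same drift and covariance as $\mathbf A$. So Theorem 3(ii),(iii) already give (a) and (b) for analytic families; a gap persists for small $\lambda$ by (ii). The rest of this section treats arbitrary remainders.

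### 5.2 The upper bound

Let $\eta=\lambda^{1/4}$. Let $Z$ be a complex matrix, independent of $X_\lambda$, whose $2d^2$ real coordinates are independent standard Gaussians. Put $\tilde X=X_\lambda+\lambda\eta Z$.

For independent copies $(X_i,Z_i)$ of $(X_\lambda,Z)$, the function
$$z\mapsto\log\big\|e^{X_n+z\lambda\eta Z_n}\cdots e^{X_1+z\lambda\eta Z_1}\big\|$$
is subharmonic. For $|z|=1$, the matrix $zZ$ has the law of $Z$. The sub-mean value inequality therefore gives $\gamma_1(\lambda)\le\gamma_1(e^{\tilde X})$.

Let $\tilde{\mathbf A}$ be $\mathbf A$ with the additional noise matrices $\eta e_{ab}$ and $i\eta e_{ab}$, where the $e_{ab}$ are the matrix units. Its Lie algebra consists of all complex matrices, and its adapted norm is at most $C\eta^{-1}\|\cdot\|$. By (9) and Lemma 7, whose constant does not depend on $\eta$,
$$\gamma_1(e^{\tilde X})=\lambda^2\Gamma_1(\tilde{\mathbf A})+O(\lambda^3\eta^{-3}).$$
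The system $\tilde{\mathbf A}$ is within $\eta$ of $\mathbf A$ padded with zeros. Theorem 3 and exterior powers give
$$s_k(\lambda)\le S_k+\frac C{\log(1/\lambda)}\quad\text{for all }k,\qquad s_k(\lambda)\le S_k+C\lambda^\alpha\quad\text{if }\Gamma_k>\Gamma_{k+1}. \tag{10}$$

### 5.3 The lower bound at a gap

Give $\mathrm{GL}(d,\mathbb R)$ the metric $\|g-h\|+\|g^{-1}-h^{-1}\|$. For compactly supported probability measures, let $\delta_{\mathcal T}(\nu,\nu_0)$ be their Wasserstein distance $W_1$ plus the Hausdorff distance between their supports.

**Theorem** (Barrientos [Ba, Theorem A]; Tall–Viana [TV] for $d=2$). *Let $\nu_0$ be compactly supported, with $\gamma_1(\nu_0)>\gamma_2(\nu_0)$. There are $r_0,C,\beta>0$ such that*
$$|\gamma_1(\nu)-\gamma_1(\nu_0)|\le C\,\delta_{\mathcal T}(\nu,\nu_0)^\beta$$
*for every compactly supported $\nu$ with $\delta_{\mathcal T}(\nu,\nu_0)<r_0$.*

This cannot be applied directly to products of $\lambda^{-2}$ factors. Their limit law need not have compact support, and their supports need not approach its support. We remove both obstacles by stopping the product.

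**Lemma 8.** *If $\Gamma_1>\Gamma_2$, then $s_1(\lambda)\ge\Gamma_1-C\lambda^\alpha$ for some $\alpha>0$.*

*Proof.* **The reference law.** Fix $\chi\in C_c^\infty(\mathrm{GL}(d,\mathbb R))$ with $0\le\chi\le1$ and $\chi(1)=1$. Let $Y_t$ solve the Itô equation
$$dY=\chi(Y)^2\Big(A_0+\tfrac12\sum_{j\ge1}A_j^2\Big)Y\,dt+\chi(Y)\sum_{j\ge1}A_jY\,dW^j,\qquad Y_0=1 .$$
It stays in $\operatorname{supp}\chi$. Its generator is $\chi^2\mathcal L$, where $\mathcal L$ now acts on functions of matrices. By the standard time change, we can realize it as $Y_t=G_{\vartheta(t)}$, where the $\vartheta(t)=\int_0^t\chi(Y_s)^2ds$ are stopping times.

Let $U$ be independent and uniform on $[0,1)$. Let $\nu_0$ be the law of $Y_U$, let $\mathcal S$ be its support, and put $\theta=\mathbb E\vartheta(U)>0$.

By the strong Markov property, a product of $n$ independent samples from $\nu_0$ is distributed as $G$ at a sum of $n$ i.i.d. times of mean $\theta$. The law of large numbers and the almost sure convergence $t^{-1}\log\|\wedge^kG_t\|\to S_k$ give
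$$\gamma_k(\nu_0)=\theta\,\Gamma_k. \tag{11}$$
In particular $\gamma_1(\nu_0)>\gamma_2(\nu_0)$.

**The discrete chain.** Start a Markov chain at $Y_0^\lambda=1$. From the state $y$, it multiplies on the left by a fresh copy of $e^{X_\lambda}$ with probability $\chi(y)^2$, and otherwise stays at $y$. For small $\lambda$ it remains in a fixed compact subset of $\mathrm{GL}(d,\mathbb R)$. On that set the metric above is equivalent to $\|g-h\|$, which we use from now on.

By (9), the transition operator of the chain sends $f$ to
$$f+\lambda^2\chi^2\mathcal Lf+O(\lambda^3\|f\|_{C^3}).$$
The equation for $Y$ has smooth compactly supported coefficients. So its semigroup is bounded on $C^4$ for $t\le1$, and at time $\lambda^2$ it sends $f$ to $f+\lambda^2\chi^2\mathcal Lf+O(\lambda^4\|f\|_{C^4})$.

Let $N=\lfloor\lambda^{-2}\rfloor$. Telescoping as in Lemma 7 gives
$$|\mathbb Ef(Y_n^\lambda)-\mathbb Ef(Y_t)|\le C\lambda\|f\|_{C^4}\qquad(n\le N,\ t\le1,\ |t-n\lambda^2|\le2\lambda^2). \tag{12}$$
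Put $\zeta=\lfloor NU\rfloor$, independent of the chain. Mollifying Lipschitz functions at scale $\lambda^{1/4}$ in (12) gives
$$W_1\big(\operatorname{law}(Y_\zeta^\lambda),\nu_0\big)\le C\lambda^{1/4}. \tag{13}$$

**Stopping near $\mathcal S$.** Let $\varepsilon=\lambda^{1/16}$. Let $\tau$ be the first $n$ with $\operatorname{dist}(Y_n^\lambda,\mathcal S)\ge2\varepsilon$. Since $1\in\mathcal S$, we have $\tau\ge1$.

The increments of the chain are $O(\lambda)$ and have conditional mean $O(\lambda^2)$. Put $l=\lfloor c\varepsilon^2N\rfloor$ with $c$ small. On $\{\tau<\infty\}$ and for $0\le j\le l$,
$$\mathbb E\big[\|Y_{\tau+j}^\lambda-Y_\tau^\lambda\|\ \big|\ \mathcal F_\tau\big]\le C\lambda\sqrt j\le\varepsilon .$$
Since $\zeta$ is independent of the chain and uniform on $\{0,\dots,N-1\}$, (13) implies
$$C\lambda^{1/4}\ge\mathbb E\operatorname{dist}(Y_\zeta^\lambda,\mathcal S)\ge\varepsilon\,\mathbb P(\tau\le\zeta\le\tau+l)\ge\varepsilon\,\frac{l+1}N\,\mathbb P(\tau\le\zeta).$$
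Hence $\mathbb P(\tau\le\zeta)\le C\varepsilon$.

Let $\nu_\lambda$ be the law of $Y_{\tau\wedge\zeta}^\lambda$. Then $W_1(\nu_\lambda,\nu_0)\le C\varepsilon$, and $\operatorname{supp}\nu_\lambda$ lies within $2\varepsilon+C\lambda$ of $\mathcal S$.

For $0<a<1$, the support of the mixture $(1-a)\nu_\lambda+a\nu_0$ also contains $\mathcal S$. So this mixture is within $C\varepsilon$ of $\nu_0$ in $\delta_{\mathcal T}$. By the quoted theorem and (11), its top exponent is at least $\theta\Gamma_1-C\varepsilon^\beta$.

The top exponent is an infimum of polynomials in $a$, so it is upper semicontinuous in $a$. Letting $a\to0$ gives
$$\gamma_1(\nu_\lambda)\ge\theta\Gamma_1-C\varepsilon^\beta. \tag{14}$$

**Undoing the stopping.** The matrix $Y_{\tau\wedge\zeta}^\lambda$ is a product of $\mathcal N$ copies of $e^{X_\lambda}$, where $\mathcal N$ is a bounded randomized stopping time. As in (11), $\gamma_1(\nu_\lambda)=\gamma_1(\lambda)\,\mathbb E\mathcal N$. By (12) with $f=\chi^2$ and the bound on $\mathbb P(\tau\le\zeta)$,
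$$\lambda^2\,\mathbb E\mathcal N=\lambda^2\,\mathbb E\sum_{n<\tau\wedge\zeta}\chi(Y_n^\lambda)^2=\theta+O(\varepsilon).$$
Together with (14), this proves the lemma. ∎

### 5.4 Parts (a) and (b)

Call $k$ a *corner* if $k\in\{0,d\}$ or $\Gamma_k>\Gamma_{k+1}$. At every corner,
$$s_k(\lambda)\ge S_k-C\lambda^\alpha. \tag{15}$$
For $0<k<d$ this is Lemma 8 applied to $\wedge^k$. For $k=0$ it is trivial. For $k=d$ it follows from $s_d=\lambda^{-2}\mathbb E\operatorname{tr}X_\lambda=S_d+O(\lambda)$.

Between consecutive corners, $k\mapsto S_k$ is affine and $k\mapsto s_k(\lambda)$ is concave. So (15) holds for every $k$. Combining it with (10) proves (a) and (b). ∎

## 6. Sharpness

Let $\sigma=\pm1$ with equal probabilities, let $0\le q<\frac12$, and put
$$X_\lambda=(\lambda\sigma+\lambda^2q)\,\mathsf H+\lambda^3\,\mathsf S,\qquad\mathsf H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathsf S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
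The limit system is $(q\mathsf H,\mathsf H)$, for which $\Gamma_1=q$. By Theorem 2,
$$\gamma_1(\lambda)=\lambda^2\,\Gamma_1(q\mathsf H+\lambda\mathsf S,\ \mathsf H)+O(\lambda^3).$$
This diffusion is a known solvable model (see [CGG] and the references there). We recall the computation.

The positive quadrant is invariant. In it, $y=\log(v_1/v_2)$ satisfies
$$dy=(2q-2\lambda\sinh y)\,dt+2\,dW,\qquad\tfrac12\,d\log(v_1v_2)=\lambda\cosh y\,dt .$$
The invariant density of $y$ is proportional to $e^{qy-\lambda\cosh y}$. Integration by parts shows that $\lambda\sinh y$ has mean $q$ under this density. In terms of the Bessel function $K_q(\lambda)=\frac12\int_{\mathbb R}e^{qy-\lambda\cosh y}dy$, we obtain
$$\Gamma_1(q\mathsf H+\lambda\mathsf S,\ \mathsf H)=\lambda\,\mathbb E\cosh y=q+\lambda\frac{K_{1-q}(\lambda)}{K_q(\lambda)} .$$

As $\lambda\downarrow0$, we have $K_0(\lambda)\sim\log(1/\lambda)$ and $\lambda K_1(\lambda)\to1$. For every $a>0$, $\lambda^aK_a(\lambda)$ has a positive limit. Therefore
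$$\gamma_1(\lambda)\sim\frac{\lambda^2}{\log(1/\lambda)}\quad(q=0),\qquad\gamma_1(\lambda)-q\lambda^2\sim c_q\lambda^{2+2q}\quad(0<q<\tfrac12),$$
with $c_q>0$.

The case $q=0$ shows that Theorem 1(a) and Theorem 3(ii) are optimal. Small $q>0$ shows that Theorem 1(b) admits no universal $\alpha$. In particular, the error $O(\lambda^3)$ of [SB] fails for general anomalies, even analytic ones with a positive leading coefficient.
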